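\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[On Pakovich's theorem about curves of genus zero]
{On Pakovich's theorem about curves $A(x)-B(y)=0$ of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Pakovich, a rational function $A$ occurs in irreducible
curves $A(x)-B(y)=0$ of genus zero with $\deg B$ unbounded exactly when the
Galois closure of $\C(z)/\C(A)$ has genus at most one. We give a short proof
based on the Riemann--Hurwitz formula and the Galois correspondence. It uses
neither orbifolds nor the classification of finite groups acting on a sphere
or a torus. The argument also doubles the coefficient of $\deg B$ in
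Pakovich's lower bound for the genus of such a curve.
\end{abstract}

\maketitle

\section{Introduction}

Two non-constant complex rational functions $A$ and $B$ define, after
clearing denominators, a plane curve
\[
\E_{A,B}:\ A(x)-B(y)=0 .
\]
Among the irreducible curves of this form, those of genus zero stand out for
two reasons. By Siegel's theorem, only they can carry infinitely many integer
points. In addition, their parametrizations solve the equation
$A\circ C=B\circ D$, on which the decomposition theory of rational functions
rests.

For polynomials $A$ and $B$, such curves were determined by Ritt \cite{ritt}
when there is one point at infinity, and by Bilu and Tichy \cite{bt} when
there are at most two. Nearly all entries of these lists are infinite
families in which $A$ stays fixed, such as $T_n(x)-T_m(y)=0$, where $T_n$,
$T_m$ are Chebyshev polynomials and $m$ is prime to $n$. Accordingly,
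Pakovich \cite{cur} calls $A$ a \emph{basis of series of curves of genus
zero} if $\E_{A,B}$ is irreducible and of genus zero for rational functions
$B$ of arbitrarily large degree.

Let $S$ be the compact Riemann surface whose function field is the Galois
closure of $\C(z)/\C(A)$, and let $\Gamma\subseteq\operatorname{Aut}(S)$ be
the Galois group. Our purpose is to give a simpler proof of the main result
of \cite{cur}.

\begin{theorem}[Pakovich]\label{main}
For a rational function $A$ to be a basis of series of curves of genus zero,
it is necessary and sufficient that $g(S)\le 1$.
\end{theorem}

As in \cite{cur}, necessity comes from a lower bound for the genus. Put
\[
\kappa=\frac{2g(S)-2}{|\Gamma|}.
\]

\begin{theorem}\label{bound}
If $\deg A=n$, $\deg B=m$, and $\E_{A,B}$ is irreducible, then
\begin{equation}\label{kap}
g(\E_{A,B})\ge \kappa m-n+3 .
\end{equation}
In particular, if $g(S)\ge 2$, then
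\begin{equation}\label{42}
g(\E_{A,B})\ge \frac{m}{42}-n+3 .
\end{equation}
\end{theorem}

Inequality \eqref{42} implies the bound $g(\E_{A,B})>m/84-n+2$ of
\cite{cur}, which is deduced there from the theory of minimal holomorphic
maps between orbifolds developed in \cite{semi}. Later Pakovich \cite{low}
found a simpler and more general argument: one forms a second Galois closure,
that of a projection of $\E_{A,B}$, maps it onto $S$, and estimates its Euler
characteristic. Extensions to reducible curves are given in \cite{low} and by
Fried \cite{fried}. Our proof counts in two ways the points which $B$ sends
to critical values of $A$. The same count underlies the orbifold inequality
used in \cite{cur}. Carried out directly, it needs no orbifolds, no second
Galois closure and no lifting lemma.

The larger simplification concerns sufficiency. The proof in \cite{cur}
passes to universal coverings of orbifolds and relies on the classification
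of the orbifolds of non-negative Euler characteristic and of their groups. It
treats the Euclidean, cyclic, dihedral and polyhedral cases separately,
finding in each of them a function $B$ of degree prime to $\deg A$, so that an
irreducibility criterion applies.\footnote{In the arXiv text of \cite{cur}
the polyhedral groups are handled together through an inclusion
$S_4\subset A_5$, which does not hold. The octahedral case can be settled
instead by the map of degree five given in Section~5 of that paper.}
From that proof we keep the idea of obtaining $B$ from an equivariant map.
We work on $S$ itself, however, and observe that \emph{every} non-constant
self-map of $S$ commuting with $\Gamma$ will do: one application of the Galois
correspondence gives irreducibility and genus zero together. (For Galois
coverings of the sphere by itself, a related link between equivariance and
irreducibility appears in \cite{semi}.) Such maps are produced by averaging
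over an arbitrary finite $\Gamma$-invariant set, so we never need to know
what $\Gamma$ is. On the sphere the averaging formula is classical. It is
Laguerre's center of mass with respect to a point
\cite[Part~V, Chapter~2]{ps}, and also the map attached to an invariant form
by Doyle and McMullen \cite{dm}; two particular maps of this kind occur in
\cite{cur}.

Section 2 fixes notation and contains two lemmas. Theorem \ref{bound} is
proved in Section 3 and Theorem \ref{main} in Section 4. Section 5 gives an
example.

\section{Galois closures, monodromy, and equivariant maps}

Write $A=A_1/A_2$ and $B=B_1/B_2$ in lowest terms, and let $n=\deg A$. The
curve $\E_{A,B}$ is defined by the polynomial
\[
N(x,y)=A_1(x)B_2(y)-A_2(x)B_1(y).
\]
Since $B$ is not constant, $N$ has degree $n$ in $x$. Since $A$ is not
constant, $N$ has no factor of the form $y-b$.

We use only textbook facts about compact Riemann surfaces (see \cite{fk},
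\cite{fo}). The Riemann--Hurwitz formula for a non-constant holomorphic map
$f:X\to\CP$ will be applied in the form
\begin{equation}\label{rh}
\sum_{c\in\CP}\bigl(\deg f-|f^{-1}(c)|\bigr)=2g(X)+2\deg f-2 .
\end{equation}

Let $\M(S)$ be the field of meromorphic functions on $S$. Denote by
$H\in\M(S)$ the function corresponding to $z$, and put $\theta=A\circ H$.
Thus $\C(\theta)$ is the fixed field of $\Gamma$, the degree of $\theta$ is
$|\Gamma|$, and $\M(S)$ is generated by the $n$ conjugates $H_1,\dots,H_n$ of
$H$ over $\C(\theta)$.

Let $c_1,\dots,c_r\in\CP$ be the critical values of $A$. A small loop around
$c_i$ induces a permutation $\tau_i$ of the $n$ branches of $A^{-1}$. Let
$e_i$ be the order of $\tau_i$. The following formula is standard.

\begin{lemma}\label{genus}
We have $\kappa=r-2-\sum_{i=1}^r 1/e_i$.
\end{lemma}

\begin{proof}
For all but finitely many $s\in S$, the tuple $(H_1(s),\dots,H_n(s))$ is an
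ordering of the fiber $A^{-1}(\theta(s))$, and it determines $s$ because the
$H_j$ generate $\M(S)$. So a lift under $\theta$ of a generic loop is closed
exactly when the loop fixes all branches of $A^{-1}$. It follows that
$\theta$ has local degree $e_i$ at every point over $c_i$ and is unramified
elsewhere. Now apply \eqref{rh} to $\theta$ and divide by $|\Gamma|$.
\end{proof}

The second lemma rests on a simple remark. Once a point $z$ is marked, the
rest of a sphere becomes an affine line, where a finite set has a center of
mass, while a torus becomes a group with origin $z$, where a finite set has a
sum.

\begin{lemma}\label{equi}
If $g(S)\le1$, then there are holomorphic maps $F:S\to S$ of arbitrarily
large degree such that $F\circ\sigma=\sigma\circ F$ for all
$\sigma\in\Gamma$.
\end{lemma}

\begin{proof}
Let $\Omega\subset S$ be a finite union of $\Gamma$-orbits with $d\ge2$
points. We can make $d$ as large as we please.

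If $g(S)=1$, write $S=\C/L$ and set
\[
F(z)=z+\sum_{a\in\Omega}(a-z).
\]
This map has degree $(d-1)^2$. Each $\sigma\in\Gamma$ permutes $\Omega$ and,
like any automorphism of a torus, has the form $\sigma(z)=\alpha z+\beta$.
Hence
\[
F(\sigma(z))=\sigma(z)+\sum_{a\in\Omega}\bigl(\sigma(a)-\sigma(z)\bigr)
=\sigma(z)+\alpha\sum_{a\in\Omega}(a-z)=\sigma(F(z)).
\]

If $g(S)=0$, write $S=\CP$, choose $\Omega$ with $\infty\notin\Omega$, and
define $w=F(z)$ by the equation
\begin{equation}\label{mass}
\sum_{a\in\Omega}\frac{w-a}{z-a}=0,
\end{equation}
which is linear in $w$. In terms of $P(z)=\prod_{a\in\Omega}(z-a)$, its
solution is
\begin{equation}\label{lag}
F(z)=\frac{zP'(z)-d\cdot P(z)}{P'(z)} .
\end{equation}
The numerator has degree at most $d-1$, and it is prime to $P'$ because the
roots of $P$ are simple. So $\deg F=d-1$. Each $\sigma\in\Gamma$ has the form
$\sigma(z)=(\alpha z+\beta)/(\gamma z+\delta)$, and
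\[
\frac{\sigma(w)-\sigma(a)}{\sigma(z)-\sigma(a)}
=\frac{\gamma z+\delta}{\gamma w+\delta}\cdot\frac{w-a}{z-a}.
\]
Summing over $a\in\Omega=\sigma(\Omega)$, we see that \eqref{mass} remains
true when $(z,w)$ is replaced by $(\sigma(z),\sigma(w))$. This means that
$F(\sigma(z))=\sigma(F(z))$.
\end{proof}

\section{Proof of Theorem \ref{bound}}

Put $g=g(\E_{A,B})$ and $Z=B^{-1}\{c_1,\dots,c_r\}$. Formula \eqref{rh} for
$B$ gives $rm-|Z|\le 2m-2$, that is,
\begin{equation}\label{lower}
|Z|\ge (r-2)m+2 .
\end{equation}

To bound $|Z|$ from above, let $q$ be the function $y$ on the smooth compact
model of $\E_{A,B}$. It has degree $n$, and its fiber over a generic point
$y$ is identified with $A^{-1}(B(y))$. By \eqref{rh}, the non-negative
integers $\rho(b)=n-|q^{-1}(b)|$, $b\in\CP$, add up to $2g+2n-2$.

Suppose that $B(b)=c_i$, and let $k$ be the local degree of $B$ at $b$. The
image under $B$ of a small loop around $b$ winds $k$ times around $c_i$. So
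the monodromy of $q$ around $b$ is $\tau_i^k$, and this permutation has
$n-\rho(b)$ cycles. We claim that
\begin{equation}\label{local}
1\le \frac{k}{e_i}+\frac{\rho(b)}{2}.
\end{equation}
If $\rho(b)=0$, then $\tau_i^k$ is the identity, so $e_i\le k$. If
$\rho(b)=1$, then $\tau_i^k$ is a transposition, so $e_i\le 2k$. If
$\rho(b)\ge2$, there is nothing to prove.

The local degrees of $B$ over each $c_i$ add up to $m$. Summing \eqref{local}
over $b\in Z$, we therefore get
\[
|Z|\le m\sum_{i=1}^r\frac1{e_i}+g+n-1 .
\]
Together with \eqref{lower} and Lemma \ref{genus}, this proves \eqref{kap}.

Finally, if $g(S)\ge2$, then $|\Gamma|\le84(g(S)-1)$ by Hurwitz's theorem on
automorphisms \cite[Section~V.1]{fk}. Hence $\kappa\ge1/42$, and \eqref{42}
follows. (This last step is not needed for Theorem \ref{main}.) \qed

\section{Proof of Theorem \ref{main}}

If $g(S)\ge2$, then $\kappa>0$, and by \eqref{kap} an irreducible curve
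$\E_{A,B}$ of genus zero has $\deg B\le(n-3)/\kappa$. So $A$ is not a basis
of series.

Now let $g(S)\le1$, and let $F:S\to S$ be any non-constant holomorphic map
commuting with $\Gamma$. The function $\theta\circ F$ is $\Gamma$-invariant,
so
\begin{equation}\label{desc}
\theta\circ F=B\circ\theta
\end{equation}
for some rational function $B$, and $\deg B=\deg F$. By Lemma \ref{equi} this
degree can be arbitrarily large. It remains to show that $\E_{A,B}$ is
irreducible and has genus zero.

Put $X=H\circ F$. Then $A(X)=B(\theta)$ by \eqref{desc}, so $N(X,\theta)=0$.
For $\sigma\in\Gamma$ we have $X\circ\sigma=H\circ\sigma\circ F$. Since $F$ is
surjective, it follows that
\[
X\circ\sigma=X\quad\Longleftrightarrow\quad H\circ\sigma=H .
\]
Thus the intermediate fields $\C(X,\theta)$ and $\C(H)$ of the Galois
extension $\M(S)/\C(\theta)$ correspond to the same subgroup of $\Gamma$,
whence
\begin{equation}\label{fields}
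\C(X,\theta)=\C(H).
\end{equation}
In particular, $X$ has degree $n$ over $\C(\theta)$. As $N$ has degree $n$ in
$x$, it is irreducible over $\C(y)$. Having no factor $y-b$, it is
irreducible in $\C[x,y]$ as well. So $\E_{A,B}$ is an irreducible curve with
function field $\C(X,\theta)$, and by \eqref{fields} its genus is zero. \qed

\section{Example}

The construction also yields series in which $\deg A$ and $\deg B$ are not
coprime. Take
\[
A=\left(\frac{z^2-4}{z-1}\right)^3,
\]
which up to a constant factor is one of the tetrahedral functions listed in
\cite{norm}. Here $S=\CP$, the group $\Gamma\cong A_4$ is generated by
$z\mapsto e^{2\pi i/3}z$ and $z\mapsto(2-z)/(z+1)$, and
\[
H=\frac{z^2+2}{z+1},\qquad
\theta=A\circ H=\left(\frac{z^4-8z}{z^3+1}\right)^3 .
\]
Let $\Omega$ be the orbit of $0$. Then $P=z^4-8z$, and \eqref{lag} and
\eqref{desc} give
\[
F=\frac{6z}{z^3-2},\qquad B=-\frac{48^3\,z}{(z+16)^3}.
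\]
The iterates $F^{\circ l}$ commute with $\Gamma$ and satisfy
$\theta\circ F^{\circ l}=B^{\circ l}\circ\theta$. By Section 4, all the curves
\[
A(x)-B^{\circ l}(y)=0,\qquad l\ge1,
\]
are irreducible and of genus zero, with $\deg A=6$ and
$\deg B^{\circ l}=3^l$.

\end{document}
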